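\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\norm}[1]{\left\Vert{#1}\right\Vert}
\newcommand*{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\da}{D^{\alpha}}
\newcommand{\poch}{\frac{\partial}{\partial x}}
\newcommand{\dd}{\mathcal{D}_{\alpha}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Qb}{Q^{\bullet}}
\newcommand{\nw}{\nabla_{W}}
\newcommand{\dw}{\Delta_{W}}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}

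\begin{document}

\title{\bf Non-uniqueness and blow-up for space-fractional diffusion with a measurable diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $u_t=(p(x,t)\da u)_x$, where $\da$ is the Caputo derivative of order $\al\in(0,1)$ and $0<m\le p\le M$. We show that the classical theory of parabolic equations with measurable coefficients fails for it. For every $\al$ we construct a diffusivity with two values and two distinct continuous solutions with the same data. Both have square integrable flux, and both are limits of classical solutions for smooth diffusivities tending to $p$. In the periodic case we prove that uniqueness holds for all $p$ if and only if $M/m\le\tan^2\frac{\pi(1+\al)}{4}$. We also show that classical solutions may blow up in $L^q$ for any $q>\frac1{1-\al}$, and that this exponent is sharp in the periodic case.
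\end{abstract}

\noindent Keywords: space-fractional diffusion; Caputo derivative; measurable coefficients; non-uniqueness; convex integration.

\medskip
\noindent AMS subject classifications (2020): 35R11, 35R05, 35A02, 35B44, 26A33.

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{main}
\left\{\begin{array}{ll}
u_t-\poch\big(p(x,t)\da u\big)=0 & \textrm{ in } Q:=(0,1)\times(0,T),\\
u_x(0,t)=0,\ \ u(1,t)=0 & \textrm{ for } t\in(0,T),\\
u(x,0)=u_0(x) & \textrm{ in } (0,1).
\end{array}\right.
\end{equation}
Here $\al\in(0,1)$ and $\da$ is the Caputo derivative in $x$. The diffusivity $p$ is only assumed to be measurable and to satisfy $0<m\le p\le M$. We call $M/m$ the contrast. Voller proposed a flux of Caputo type to describe infiltration into heterogeneous soils \cite{V1} and anomalous phase change \cite{V2}. The diffusivity of a soil is discontinuous. If it depends on the saturation, then it also varies in time, with no regularity known in advance. For $\al=1$ this does no harm. Whatever the contrast, there is exactly one solution with square integrable flux, it is stable under approximation of $p$, and it is H\"older continuous by the De Giorgi--Nash theorem \cite{Nash,LSU}. The theory of nonlinear diffusion rests on these facts, and we ask whether they survive for $\al<1$.

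Let us recall what is known. Ryszewska \cite{R1} proved that $\poch(p(x)\da)$ generates an analytic semigroup in $L^2(0,1)$ if $p$ is positive and Lipschitz. Her approach led to the solution of space-fractional Stefan problems in \cite{R2,RRV}. For $p\equiv1$, boundary conditions are discussed in \cite{BKMS} and viscosity solutions are constructed in \cite{NR}. A recent survey is \cite{RRyV}. Wang and Yang \cite{WY} observed that a variable diffusivity may destroy the coercivity of the natural bilinear form. This rules out the energy method, but it does not decide whether (\ref{main}) is well posed. Indeed, the stationary problem studied in \cite{WY} is.

We will show that (\ref{main}) is ill posed in general, for every $\al\in(0,1)$. To separate the behaviour of the equation from boundary effects, we also treat the periodic problem, for which we allow a nonlinear flux:
\begin{equation}\label{per}
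u_t-\poch F(x,t,\da u)=0\ \textrm{ in }\T\times(0,T),\qquad u(\cdot,0)=u_0,\qquad \T=\R/\mathbb Z.
\end{equation}
The results are governed by the number
\[
K_\al:=\tan^2\frac{\pi(1+\al)}{4}=\frac{1+\sin\frac{\pi\al}2}{1-\sin\frac{\pi\al}2}.
\]

Our main result (Theorem \ref{limit}) concerns (\ref{main}) with $M/m\ge K_\al^{7/3}$. We find a diffusivity $p$ with values in $\{m,M\}$ and two distinct continuous solutions with square integrable flux and the same regular initial value. Each of them is the uniform limit of classical solutions corresponding to smooth diffusivities $p_n\to p$, $m<p_n<M$. Thus uniqueness cannot be restored by admitting only those solutions which are obtained by regularization. The required contrast is moderate. It is below $62$ for $\al=\frac12$ and it tends to $1$ as $\al\to0$.

In Theorem \ref{sharp} we find the exact contrast at which uniqueness is lost for (\ref{per}). If the slopes of $F$ lie in $[m,M]$ and $M/m<K_\al$, then the problem is well posed, and uniqueness persists for $M/m=K_\al$. If $M/m>K_\al$, then uniqueness fails for a linear equation, and also for an equation with a real analytic flux $F=F(\da u)$.

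In Theorem \ref{blow} we show that the De Giorgi--Nash estimate fails even for classical solutions. Their $L^q$ norm may become infinite in finite time if $q>\frac1{1-\al}$. For $\al<\frac12$ this includes $L^2(0,1)$, the phase space of \cite{R1}. For $q<\frac1{1-\al}$ the $L^q$ norm of periodic solutions is bounded independently of $p$.

The closest relatives of Theorem \ref{limit} are the examples of Nadirashvili \cite{Nad} and Safonov \cite{Saf}. They concern elliptic equations in non-divergence form in dimension at least three. The connection is that a primitive of $u$ satisfies the non-divergence equation $v_t=p\,\da v_x$. With one space variable, examples of this kind are excluded for second order parabolic equations by an $L^2$ estimate valid for every contrast (see \cite{Kr}). Such an estimate also holds for the fractional Laplacian \cite{Ku}. The effect we describe is caused by the asymmetry of the Caputo derivative.

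Our constructions use convex integration \cite{MS}, in the Baire category form of \cite{Ki,DS}. It was applied to equations with measurable coefficients in \cite{AFS}, and to second order parabolic equations on the line in \cite{DL}. In those papers the unknowns oscillate along segments. Here the flux and $\da u$ oscillate with a phase shift, hence along ellipses. We control the oscillations by superharmonic functions, in the spirit of Burkholder \cite{Bu}. The positive part of Theorem \ref{sharp} is an argument of Cordes type \cite{Co}.

Section 2 contains the definitions and two preparatory results. In Section 3 we prove an abstract lemma which produces solutions. We apply it to a single solution in Section 4 and to a pair of solutions in Section 5, where the main theorem is proved. Section 6 deals with blow-up. The classical facts that we quote are stated in the Appendix.

\section{Preliminaries from fractional calculus}

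Throughout the paper
\[
s:=1+\al,\qquad \theta:=\frac{\pi\al}{2},
\]
and $c,C$ are positive constants which may change from line to line. Multiplying the flux by a constant amounts to rescaling time. Since $T$ is arbitrary, in the proofs we assume that $mM=1$.

\begin{de}
For $f\in C[0,1]$ we set
\[
I^{\al}f(x)=\frac1{\Gamma(\al)}\int_0^x(x-y)^{\al-1}f(y)\,dy,\qquad \da f=\poch I^{1-\al}[f-f(0)],
\]
where the derivative is distributional. On $\T$, we denote by $\da$ the Caputo derivative with lower limit $-\infty$, that is, the Fourier multiplier $(i\xi)^\al$, $\xi\in2\pi\mathbb Z$.
\end{de}

We refer to these two settings as case (I) and case (P). In both of them we write $\LL\psi=\da\psi_x$. Let $\psi\in C_c^\infty(0,1)$ be extended by zero in case (I), and let $\psi$ be smooth and periodic in case (P). Then
\begin{equation}\label{L}
\LL\psi(x)=\frac1{\Gamma(-s)}\int_0^\infty\frac{\psi(x-y)-\psi(x)+y\psi'(x)}{y^{1+s}}\,dy,
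\end{equation}
where $\Gamma(-s)>0$. We use (\ref{L}) also for other functions on $\R$. The symbol of $\LL$ is $(i\xi)^s$, and its real part is $-\abs{\xi}^s\sin\theta$.

We say that a pair $(u,a)$ satisfies the balance law with initial value $u_0$ if
\begin{equation}\label{bal}
\int_Q(u\varphi_t-a\varphi_x)\,dx\,dt+\int_0^1u_0\,\varphi(\cdot,0)\,dx=0
\end{equation}
for all smooth $\varphi$ which vanish for $t=T$ and which, in addition, vanish for $x=1$ in case (I) and are periodic in case (P).

\begin{de}
A weak solution to (\ref{main}) is a function $u\in C(\overline Q)$ such that $u(1,\cdot)=0$, $\da u\in L^2(Q)$ and (\ref{bal}) holds with $a=p\da u$. A weak solution to (\ref{per}) is a function $u\in L^2(0,T;H^\al(\T))$ such that (\ref{bal}) holds with $a=F(x,t,\da u)$.

For smooth $p$, a solution to (\ref{main}) is called classical if it is a $C^1$ function of time with values in
\[
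\dd=\{u\in H^{1+\al}(0,1):\ u_x\in I^\al(L^2(0,1)),\ u(1)=0\}.
\]
A solution to (\ref{per}) is called classical if it is smooth.
\end{de}

The space $\dd$ is the domain used in \cite{R1}. Its elements satisfy $\da u(0)=0$, and (\ref{bal}) expresses the condition at $x=0$ in this form. For smooth $p$, the estimates of \cite[Section 4]{R1} give $(\poch(p\da u),u)\le C\norm{u}_{L^2}^2$ on $\dd$. Hence classical solutions to (\ref{main}) are unique.

We will perturb the following explicit solution.

\begin{prop}\label{eigen}
The function $z\mapsto E_s(-z)$ has a smallest positive zero $\lambda_1$. Let $\omega(x)=E_s(-\lambda_1x^s)$ and $\bar u=-e^{-\lambda_1t}\omega$. Then $\bar u$ is a classical solution to (\ref{main}) with $p\equiv1$. It is smooth for $x>0$, and so is $\da\bar u$. Moreover, $cx\le\da\bar u\le Cx$ in $\overline Q$.
\end{prop}

\begin{proof}
We have $E_s(0)=1$, and $E_s(-z)<0$ for large $z$ by Proposition \ref{ML}. Thus $\lambda_1$ exists, $\omega>0$ on $[0,1)$ and $\omega(1)=0$. The power series gives $\omega=1-\lambda_1I^s\omega$. Hence $\omega'=-\lambda_1I^\al\omega$ and $\da\omega=-\lambda_1\int_0^x\omega$, which implies all the claims.
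\end{proof}

Let $\Qb=(0,1]\times(0,T)$ in case (I) and $\Qb=\T\times(0,T)$ in case (P). If $\psi\in C_c^\infty(Q)$, then $\LL\psi$ is smooth and vanishes outside a compact subset of $\Qb$ which depends only on the support of $\psi$. The next proposition exhibits the phase shift $\theta$.

\begin{prop}\label{wave}
Let $\chi\in C_c^\infty(Q)$ be real, $r\ge0$ and $\zeta\in\C$. For $\lambda\in2\pi\mathbb N$ put
\[
\vartheta_\lambda=\lambda x+r\lambda^st,\qquad \psi_\lambda=\chi\Re\big[(i\lambda)^{-s}\zeta e^{i\vartheta_\lambda}\big].
\]
Then, as $\lambda\to\infty$, we have $\psi_\lambda\to0$, $\partial_x\psi_\lambda\to0$ and
\[
(\partial_t\psi_\lambda,\LL\psi_\lambda)-\chi\Re\big[(re^{-i\theta}\zeta,\zeta)e^{i\vartheta_\lambda}\big]\to0,
\]
uniformly in $\overline Q$.
\end{prop}

\begin{proof}
The claims about $\psi_\lambda$, $\partial_x\psi_\lambda$ and $\partial_t\psi_\lambda$ follow from $s>1$ and $i^{1-s}=e^{-i\theta}$. The function $e^{-i\lambda x}\LL(\chi e^{i\lambda x})-(i\lambda)^s\chi$ is obtained from $\chi$ by the multiplier $(i(\lambda+\xi))^s-(i\lambda)^s$, whose modulus is at most $s\abs\xi(\lambda+\abs\xi)^\al$. The Fourier transform of $\chi$ in $x$ decays rapidly, uniformly in $t$. Hence this function is $O(\lambda^\al)=o(\lambda^s)$.
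\end{proof}

\section{Solutions generated by oscillations}

We will construct $N$ solutions at the same time, where $N=1$ or $N=2$. The state at a point is a vector $Y=(a_j,b_j)_{j=1}^N\in\R^{2N}$. Here $a_j$ stands for the function $a$ in the balance law for $u^j$, and $b_j$ stands for $\da u^j$. A vector $W\in\C^{2N}$ is called \emph{admissible} if
\[
W=(re^{-i\theta}\zeta_j,\zeta_j)_{j=1}^N\quad\textrm{ for some } r\ge0 \textrm{ and }\zeta_j\in\C.
\]
The number $r$ is the same for all $j$. For a real $C^2$ function $G$ of $Y$ we put
\[
\nw G=\sum_k\frac{\partial G}{\partial Y_k}W_k,\qquad \dw G=\sum_{k,l}\frac{\partial^2G}{\partial Y_k\partial Y_l}W_k\overline{W_l}.
\]
Thus $\dw G(Y)$ is the Laplacian at zero of $\C\ni\zeta\mapsto G(Y+\Re(\zeta W))$. We have
\begin{align*}
\dw(GH)&=G\dw H+H\dw G+2\Re(\nw G\,\overline{\nw H}),\\
\dw f(G)&=f'(G)\dw G+f''(G)\abs{\nw G}^2.
\end{align*}

\begin{de}
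Let $\U\subseteq\R^{2N}$ be open. We call $V\in C^2(\U)$ a Lyapunov function if $V(Y)\ge c\abs Y^2$ on $\U$ and for every $Y\in\U$ there is an admissible $W$ with $\dw V(Y)<0$.
\end{de}

Let us fix such $\U$ and $V$, a continuous map $\bar Y:\Qb\to\U$ with $V(\bar Y)\in L^1(Q)$, and a number $R>\int_QV(\bar Y)$. For $\psi=(\psi^1,\dots,\psi^N)$ we write
\[
Y_\psi=\bar Y+(\psi^j_t,\LL\psi^j)_{j=1}^N
\]
and we define
\[
\X_0=\Big\{\psi\in C_c^\infty(Q;\R^N):\ Y_\psi(\Qb)\subseteq\U,\ \ \int_QV(Y_\psi)<R\Big\}.
\]
Let $\X$ be the closure of $\X_0$ in the norm $\sup_Q(\abs\psi+\abs{\psi_x})$. It is a complete metric space and $0\in\X$.

\begin{lem}\label{baire}
There is a dense set of $\psi\in\X$ with the following properties.
\begin{enumerate}
\item[(i)] If $\psi_n\in\X$ and $\psi_n\to\psi$, then $Y_{\psi_n}\to Y_\psi$ in $L^2(Q)$.
\item[(ii)] For almost every $(x,t)$, the point $Y_\psi(x,t)$ belongs to $\partial\U$ and is the limit of a sequence in $\U$ on which $V$ is bounded.
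\end{enumerate}
\end{lem}

\begin{proof}
The fields $Y_\psi$, $\psi\in\X_0$, are bounded in $L^2(Q)$, and convergence in $\X$ implies convergence of these fields as distributions. Hence $\psi\mapsto Y_\psi$ is a bounded and weakly continuous map from $\X$ to $L^2(Q)$. It follows that $\psi\mapsto\norm{Y_\psi}_{L^2}$ is lower semicontinuous. By Proposition \ref{lsc}, its points of continuity are dense. Let $\psi$ be such a point. Then (i) holds, since weak convergence and convergence of norms imply strong convergence.

We take $\psi_n\in\X_0$ such that $\psi_n\to\psi$ and $Y_n:=Y_{\psi_n}\to Y_\psi$ a.e. By Fatou's lemma, $\liminf V(Y_n)<\infty$ a.e. To obtain (ii), it remains to show that $Y_\psi\notin\U$ a.e.

Suppose that this is false. Every point of $\U$ is the centre of an open ball $B$, of some radius $\varrho$, such that the closed ball of double radius lies in $\U$ and $\dw V<0$ on it for one fixed admissible $W$. We may take $\abs W=\varrho$. Countably many of these balls cover $\U$, so for one of them the set $\{Y_\psi\in B\}$ has positive measure, say $3\mu$. For large $n$ the open set $O_n=\{(x,t)\in Q:Y_n(x,t)\in B\}$ has measure greater than $2\mu$. We fix such $n$ and choose $\chi\in C_c^\infty(O_n)$ with $0\le\chi\le1$ and $\int\chi^2>\mu$.

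Let $\tilde\psi_\lambda$ be the vector of waves which Proposition \ref{wave} associates with $\chi$ and $W$. There is a compact set $\mathcal K\subset\Qb$, independent of $\lambda$ and containing the support of $\chi$, outside which $Y_{\psi_n+\tilde\psi_\lambda}=Y_n$. On $\mathcal K$ we have, uniformly,
\[
Y_{\psi_n+\tilde\psi_\lambda}=Y_n+\chi\Re(We^{i\vartheta_\lambda})+o(1).
\]
The values of $Y_n+\chi\Re(We^{i\vartheta})$ for $(x,t)\in\mathcal K$ and $\vartheta\in\R$ form a compact subset of $\U$. Hence $Y_{\psi_n+\tilde\psi_\lambda}$ takes values in $\U$ for large $\lambda$. By the Riemann--Lebesgue lemma and the mean value inequality for superharmonic functions,
\[
\lim_{\lambda\to\infty}\int_QV(Y_{\psi_n+\tilde\psi_\lambda})=\int_Q\frac1{2\pi}\int_0^{2\pi}V\big(Y_n+\chi\Re(We^{i\vartheta})\big)\,d\vartheta\le\int_QV(Y_n)<R.
\]
In the same way,
\[
\lim_{\lambda\to\infty}\big\Vert Y_{\psi_n+\tilde\psi_\lambda}-Y_n\big\Vert_{L^2}^2=\frac{\varrho^2}2\int_Q\chi^2>\frac{\varrho^2\mu}2.
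\]
Choosing $\lambda=\lambda_n$ large enough, we get $\psi_n'\in\X_0$ with $\psi_n'\to\psi$ and $\Vert Y_{\psi_n'}-Y_n\Vert_{L^2}^2>\varrho^2\mu/2$. This contradicts (i).
\end{proof}

\begin{rem}\label{pass}
Suppose that $(\bar u,\bar a)$ satisfies (\ref{bal}) and that the $j$-th pair of components of $\bar Y$ is $(\bar a,\da\bar u)$. Let $\psi\in\X$, $u=\bar u+\psi^j_x$, and let $(a,b)$ be the $j$-th pair of components of $Y_\psi$. Then $b=\da u$ and $u=\bar u$ on $\partial Q$. Moreover, $(u,a)$ satisfies (\ref{bal}) with the same $u_0$. Indeed, $\int_Q(\psi^j_x\varphi_t-\psi^j_t\varphi_x)=0$ for $\psi\in\X_0$, and this identity passes to the limit.
\end{rem}

\section{The critical contrast}

We begin with $N=1$, where a quadratic form serves as the Lyapunov function. We assume that $F$ is measurable in $(x,t)$ and that
\begin{equation}\label{slopes}
F(\cdot,\cdot,0)\in L^2(Q),\qquad m\le\frac{F(x,t,b)-F(x,t,b')}{b-b'}\le M\quad\textrm{ for }b\ne b'.
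\end{equation}
This covers the linear flux $F=p(x,t)b$.

\begin{theorem}\label{sharp}
Let $\al\in(0,1)$ and let $F$ satisfy (\ref{slopes}).
\begin{enumerate}
\item[(a)] If $M/m<K_\al$, then for every $u_0\in L^2(\T)$ problem (\ref{per}) has exactly one weak solution, and the map $u_0\mapsto\da u\in L^2(Q)$ is Lipschitz. In the linear case, if $m\le p_n\le M$ and $p_n\to p$ a.e., then the corresponding solutions satisfy $\da u_n\to\da u$ in $L^2(Q)$.
\item[(b)] If $M/m=K_\al$, then there is at most one weak solution.
\item[(c)] Let $M/m>K_\al$ and let $F=F(b)\ge\max\{mb,Mb\}$. Then for every $\bar u\in C^\infty(\T\times[0,T])$ with $\int_\T\bar u\,dx$ independent of $t$, and every $\ve>0$, problem (\ref{per}) with $u_0=\bar u(\cdot,0)$ has a continuous weak solution $u$ such that $\abs{u-\bar u}<\ve$.
\end{enumerate}
In particular, the linear periodic problem has at most one weak solution for every measurable $p$ with $m\le p\le M$ if and only if $M/m\le K_\al$.
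\end{theorem}

\begin{proof}
Recall that $mM=1$ and put $\kappa=\frac{M-1}{M+1}$. Since $\sqrt{K_\al}=\frac{1+\tan(\theta/2)}{1-\tan(\theta/2)}$, the cases (a), (b), (c) correspond to $\kappa<\tan\frac\theta2$, $\kappa=\tan\frac\theta2$ and $\kappa>\tan\frac\theta2$.

For $f\in L^2(Q)$ consider the problem $u_t=\poch(\da u+f)$, $u(\cdot,0)=u_0$. The Fourier coefficients of $u$ are uniquely determined, and those of $b=\da u$ are
\[
\hat b(\xi,t)=e^{(i\xi)^st}(i\xi)^\al\hat u_0(\xi)+(i\xi)^s\int_0^te^{(i\xi)^s(t-t')}\hat f(\xi,t')\,dt'.
\]
Accordingly we write $f+2b=g_0+\mathcal Sf$, where $g_0$ depends only on $u_0$ and $\mathcal S$ is linear. As $2\al<s$, we have $\norm{g_0}_{L^2(Q)}\le C\norm{u_0}_{L^2}$. If $f$ is extended by zero to $t\in\R$, then $\mathcal Sf$ is the restriction to $Q$ of the function obtained from $f$ by the multiplier $\frac{i\tau+(i\xi)^s}{i\tau-(i\xi)^s}$. For $\xi>0$ the square of its modulus is
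\[
\frac{\tau^2+2\tau\xi^s\cos\theta+\xi^{2s}}{\tau^2-2\tau\xi^s\cos\theta+\xi^{2s}}\le\frac{1+\cos\theta}{1-\cos\theta}=\cot^2\frac\theta2,
\]
with equality only for $\tau=\xi^s$. The case $\xi<0$ is symmetric, and for $\xi=0$ the multiplier equals $1<\cot\frac\theta2$. Therefore
\begin{equation}\label{S}
\norm{\mathcal Sf}_{L^2(Q)}<\cot\tfrac\theta2\,\norm f_{L^2(Q)}\quad\textrm{ for }f\neq0.
\end{equation}
For fixed $(x,t)$ the map $b\mapsto F(b)+b$ is a bijection of $\R$, so we may define $\mathcal N$ by $\mathcal N(F(b)+b)=F(b)-b$. By (\ref{slopes}), $\mathcal N$ acts in $L^2(Q)$ with Lipschitz constant $\kappa$. The formula $f=F(x,t,\da u)-\da u$ gives a one-to-one correspondence between weak solutions to (\ref{per}) and solutions to
\[
f=\mathcal N(g_0+\mathcal Sf).
\]
Now (b) follows from (\ref{S}). In case (a) the right-hand side is a contraction, which gives existence, uniqueness and Lipschitz dependence. For linear fluxes $\mathcal N_ng=\frac{p_n-1}{p_n+1}g$. These maps converge pointwise on $L^2(Q)$ and the contraction constant is uniform, so the fixed points converge.

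To prove (c), we fix $\kappa_1\in(\tan\frac\theta2,\kappa)$ and put
\[
\U=\{(a,b):a>F(b)\},\qquad V(a,b)=(a-b)^2-\kappa_1^2(a+b)^2.
\]
The inequality $a>\max\{mb,Mb\}$ is equivalent to $a-b>\kappa\abs{a+b}$. Hence $V\ge c(a^2+b^2)$ on $\U$. For $W=(e^{-i\theta},1)$ we get
\[
\dw V=8\big(\sin^2\tfrac\theta2-\kappa_1^2\cos^2\tfrac\theta2\big)<0,
\]
so $V$ is a Lyapunov function. Let $\bar a$ be a smooth periodic function with $\bar a_x=\bar u_t$. After adding a constant to $\bar a$, the field $\bar Y=(\bar a,\da\bar u)$ takes values in $\U$. Lemma \ref{baire} gives $\psi\in\X$ with $\abs{\psi_x}<\ve$ such that $Y_\psi$ lies a.e. on $\partial\U$, which is the graph of $F$. By Remark \ref{pass}, $u=\bar u+\psi_x$ is the required solution.

Finally, take $F(b)=\max\{mb,Mb\}$, $\bar u=t\sin2\pi x$ and small $\ve$. The resulting $u$ is a nonzero solution with $u_0=0$ to the linear problem in which $p=M$ where $\da u>0$ and $p=m$ elsewhere.
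\end{proof}

\begin{rem}
Part (c) applies to the real analytic flux $F(b)=\frac{M+m}2b+\frac{M-m}2\sqrt{1+b^2}$. The construction also works in case (I), with $F(b)=\max\{mb,Mb\}$, $\bar u=t(1-x^2)$ and $\bar a=x-\frac{x^3}3$, because then $\bar a>0\ge F(\da\bar u)$ in $\Qb$. Thus, whenever $M/m>K_\al$, problem (\ref{main}) with $u_0=0$ has a nonzero weak solution for some $p$ with values in $\{m,M\}$.
\end{rem}

\section{Non-uniqueness of limits of classical solutions}

The solutions with $u_0=0$ found above are not limits of classical solutions with the same data, since the latter vanish identically. One could therefore hope that regularization of $p$ selects a unique solution. In this section we show that it does not.

We take $N=2$. The states will have positive components, and the ratios $a_1/b_1$ and $a_2/b_2$ will be two smooth diffusivities with values in $(m,M)$. We have to drive both ratios to the same endpoint of this interval, almost everywhere, while keeping the states bounded in $L^2(Q)$. We put
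\[
L=\log M,\qquad \ell_j=\log\frac{a_j}{b_j}.
\]

We first compute the effect of an admissible $W$ on one pair $(a,b)$, omitting the index $j$. Let $\rho=re^{-\ell}$, $A=\nw\log a$ and $B=\nw\log b=\zeta/b$. Then $A=\rho e^{-i\theta}B$, $\dw\log a=-\abs A^2$, $\dw\log b=-\abs B^2$ and
\begin{equation}\label{grad}
\nw\ell=A-B=(\rho e^{-i\theta}-1)B.
\end{equation}
Since $\abs{\rho e^{-i\theta}-1}\ge\sin\theta$, the value of $\nw\ell$ may be prescribed arbitrarily by the choice of $\zeta$. For $\rho\ge0$ we define
\[
h(\rho)=\frac{1-\rho^2}{\abs{1-\rho e^{i\theta}}^2},\qquad d(\rho)=\rho h'(\rho),\qquad\gamma(\rho)=\frac{2\rho\sin\theta}{\abs{1-\rho e^{i\theta}}^2}.
\]
We have $h(0)=1$ and $d(0)=\gamma(0)=0$, while for $\rho=e^{-\eta}$
\begin{equation}\label{hdg}
h=\frac{\sinh\eta}{\cosh\eta-\cos\theta},\qquad d=\frac{\cos\theta\cosh\eta-1}{(\cosh\eta-\cos\theta)^2},\qquad\gamma=\frac{\sin\theta}{\cosh\eta-\cos\theta}.
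\end{equation}
From (\ref{grad}) we get
\begin{equation}\label{lap}
\dw\ell=\abs B^2-\abs A^2=h(\rho)\abs{\nw\ell}^2.
\end{equation}
If $\nw\ell=1$, then (\ref{grad}) and (\ref{hdg}) give
\begin{equation}\label{ab}
\frac{\nw(ab)}{ab}=A+B=-h+i\gamma,\qquad\frac{\dw(ab)}{ab}=2\Re(A\overline B)=\frac{2\rho\cos\theta}{\abs{1-\rho e^{i\theta}}^2}=d+\gamma^2.
\end{equation}

By (\ref{lap}), an oscillation shifts the mean of $\ell$ at the rate $h(re^{-\ell})$. Where $d>0$, this rate decreases in $\ell$, so an oscillation shared by two states brings their ratios closer together. By (\ref{hdg}), $d$ takes positive values precisely because $\cos\theta>0$. To exploit this we introduce the operators
\[
\MM_\rho=\frac{\partial^2}{\partial\ell^2}-h(\rho)\frac{\partial}{\partial\ell}+d(\rho).
\]
In the rest of this section we assume that $M/m\ge K_\al^{7/3}$. The Lyapunov function is built in three lemmas.

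\begin{lem}\label{lphi}
There exist $\rho_0\in(0,1)$, $c_0>0$ and $\phi\in C^2[-L,L]$, positive in $(-L,L)$, such that $\phi(\pm L)=0$, $\phi'(\pm L)\neq0$ and
\[
\MM_{\rho_0}\phi\ge c_0\ \textrm{ on }[0,L],\qquad\MM_{1/\rho_0}\phi\ge c_0\ \textrm{ on }[-L,0].
\]
Moreover, $\gamma(\rho_0)=\gamma(1/\rho_0)=\gamma_0:=\frac12\cot\theta$.
\end{lem}

\begin{proof}
We write $S=\sin\theta$. Let $\rho_0=e^{-\eta_0}$, where $\eta_0>0$ and $\cosh\eta_0=\frac2{\cos\theta}-\cos\theta$. By (\ref{hdg}),
\[
h(\rho_0^{\pm1})=\pm h_0,\quad h_0=\frac{\sqrt{4-\cos^2\theta}}{2S}>\frac{\sqrt3}{2S},\qquad d(\rho_0^{\pm1})=\frac{\cos^2\theta}{4S^2},\qquad\gamma(\rho_0^{\pm1})=\gamma_0.
\]
Since $2L=\log(M/m)$, the number $\beta=\frac{\log K_\al}{2LS}$ satisfies $\beta\le\frac3{7S}$. We define
\[
\phi(\ell)=(1+S)e^{(1-S)\beta\abs\ell}-(1-S)e^{(1+S)\beta\abs\ell}.
\]
This function is even, $\phi'(0)=0$ and $\phi'<0$ on $(0,L]$. In particular $\phi\in C^2$. We have $\phi(L)=0$, because $e^{2S\beta L}=K_\al=\frac{1+S}{1-S}$. Furthermore,
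\[
\phi''+2\beta\abs{\phi'}+\beta^2\cos^2\theta\,\phi=0.
\]
Hence both expressions to be estimated are equal to
\[
\phi''+h_0\abs{\phi'}+\frac{\cos^2\theta}{4S^2}\phi=(h_0-2\beta)\abs{\phi'}+\cos^2\theta\Big(\frac1{4S^2}-\beta^2\Big)\phi.
\]
The two coefficients on the right are positive, since $\frac67<\frac{\sqrt3}2$ and $\frac37<\frac12$. It remains to note that $\abs{\phi'}+\phi>0$ on $[-L,L]$.
\end{proof}

The difference $\ell_2-\ell_1$ will be measured by a variable $z\in(-1,1)$, in units proportional to $\phi(\ell_1)$. We write $w=1-\abs z$. The Lyapunov function will contain the terms $a_jb_jH(\ell_1,z)$, and the expression $J$ below is the main part of $\dw(a_jb_jH)/(a_jb_j)$.

\begin{lem}\label{lH}
There exist $n\in\mathbb N$ and a $C^2$ function $H\ge1$ on $(-L,L)\times(-1,1)$ with the following properties.
\begin{enumerate}
\item[(i)] $H\to\infty$ as $\abs z\to1$, locally uniformly in $\ell\in(-L,L)$.
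\item[(ii)] $H+\abs{H_\ell}+\abs{H_z}/\phi\le C(\phi^{-3/2}+w^{-n-1})$.
\item[(iii)] For every $(\ell,z)$ there are $\rho\in\{0,\rho_0,1/\rho_0\}$ and $\sigma\in[-\gamma_0,\gamma_0]$ such that, with $\gamma=\gamma(\rho)$,
\[
J:=\MM_\rho H+\gamma^2H+2\gamma\sigma H_z+\sigma^2H_{zz}-zH_z\frac{\MM_\rho\phi}\phi\le-c\,(\phi^{-3/2}+w^{-n-1}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We look for $H$ in the form
\[
H=k(\ell)+\Lambda\phi(\ell)g(z),\qquad k=\sqrt\phi+C_1\ell+C_2,\qquad g=\chi(z/\ve)\,\abs z\,w^{-n}.
\]
Here $\chi$ is a fixed smooth even function, $0\le\chi\le1$, which vanishes near $0$ and equals $1$ outside $(-1,1)$. The constants will be chosen in the order $n,C_1,C_2,\Lambda,\ve$. Properties (i) and (ii) hold for any choice with $\Lambda>0$ and $\ve\in(0,\frac12)$. We have
\[
J=(\MM_\rho+\gamma^2)k+\Lambda E,\qquad E=(g-zg')\MM_\rho\phi+\phi\,(\gamma^2g+2\gamma\sigma g'+\sigma^2g'').
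\]
We fix $n\ge1$ with $nc_0\ge\gamma_0^2\max\phi$. Since
\[
(\sqrt\phi)''=\tfrac12\phi''\phi^{-1/2}-\tfrac14(\phi')^2\phi^{-3/2}
\]
and $\phi'(\pm L)\ne0$, there are $c_1,C_1>0$ such that $\MM_\rho\sqrt\phi\le C_1-c_1\phi^{-3/2}$ for all three values of $\rho$. We use this $C_1$ in $k$ and take $C_2$ so that $k\ge1$. As $\MM_0\ell=-1$ and $\MM_01=0$, we obtain, for some $C_3$,
\begin{equation}\label{k}
\MM_0k\le-c_1\phi^{-3/2},\qquad(\MM_{\rho_0^{\pm1}}+\gamma_0^2)k\le C_3-c_1\phi^{-3/2}.
\end{equation}

\emph{The case $\abs z\ge\ve$.} We take $\rho=\rho_0$ if $\ell\ge0$ and $\rho=1/\rho_0$ otherwise, and we put $\sigma=-\gamma_0g'/g''$. Let $D=2w+(n+1)\abs z$, so that $2\le D\le n+1$. Then
\[
\abs{g'}=(w+n\abs z)w^{-n-1},\qquad g''=nDw^{-n-2}.
\]
Hence $\abs\sigma\le\gamma_0$ and
\[
zg'-g=nz^2w^{-n-1},\qquad\frac{(g')^2}{g''}-g=\frac{w^2-nz^2}{nD}\,w^{-n}.
\]
By Lemma \ref{lphi} and the choice of $n$,
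\begin{align*}
E&=-w^{-n}\Big(\frac{nz^2}w\MM_\rho\phi+\gamma_0^2\phi\,\frac{w^2-nz^2}{nD}\Big)\\
&\le-w^{-n}\Big(\frac{nc_0z^2}{2w}+\frac{\gamma_0^2\phi\,w^2}{n(n+1)}\Big)\le-c_2\big(z^2w^{-n-1}+\phi\big),
\end{align*}
where $c_2>0$ does not depend on $\ve$. In the last step we used that $\phi$ is bounded and $z^2+w^2\ge\frac12$. We choose $\Lambda$ so large that $C_3\le\frac{c_1}2\phi^{-3/2}+\Lambda c_2\phi$ on $(-L,L)$. Then (\ref{k}) gives
\[
J\le-\tfrac{c_1}2\phi^{-3/2}-\Lambda c_2z^2w^{-n-1}.
\]

\emph{The case $\abs z<\ve$.} We take $\rho=0$ and $\sigma=0$. Then $\gamma=0$ and $\abs E=\abs{(g-zg')\MM_0\phi}\le C\ve$, with $C$ independent of $\ve$. For $\ve$ small enough, (\ref{k}) gives $J\le-\frac{c_1}2\phi^{-3/2}$.

In both cases (iii) follows, because $w^{-n-1}\le C\phi^{-3/2}$ when $\abs z\le\frac12$.
\end{proof}

For $0<\delta<1/\max\abs{\phi'}$ we now define
\[
z=\frac{\ell_2-\ell_1}{\delta\phi(\ell_1)},\qquad\U=\big\{Y\in(0,\infty)^4:\ \abs{\ell_1}<L,\ \abs z<1\big\}.
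\]
Since $\delta\phi(\ell)<L-\abs\ell$, we also have $\abs{\ell_2}<L$ in $\U$. Thus $m<a_j/b_j<M$ in $\U$ for $j=1,2$.

\begin{lem}\label{lV}
If $\delta$ is small enough, then there is a Lyapunov function $V$ on $\U$ with the following property. If $Y\in\partial\U$ is the limit of a sequence in $\U$ on which $V$ is bounded, then $b_1,b_2>0$ and
\[
\frac{a_1}{b_1}=\frac{a_2}{b_2}\in\{m,M\}.
\]
Moreover, $V(b,b,b,b)\le C(1+b^2+\abs{\log b})$ for $b>0$.
\end{lem}

\begin{proof}
Let $\nu=\frac2{1-\cos\theta}$ and
\[
V=\sum_{j=1}^2\Big(a_jb_jH(\ell_1,z)-\log(a_jb_j)-e^{\nu(\ell_j+L)}+e^{2\nu L}\Big).
\]
The last claim is clear. As $H\ge1$ and $\log y\le y/2$, we have $V\ge\frac12(a_1b_1+a_2b_2)\ge c\abs Y^2$.

Suppose that $V$ is bounded on a sequence tending to $Y\in\partial\U$. Then the products $a_jb_j$ stay away from zero and $H$ stays bounded. Hence all components of $Y$ are positive. If $\abs{\ell_1}<L$ at $Y$, then Lemma \ref{lH}(i) would give $Y\in\U$. Therefore $\ell_1=\pm L$, and $\abs{\ell_2-\ell_1}\le\delta\phi(\ell_1)=0$.

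It remains to find, at each point of $\U$, an admissible $W$ with $\dw V<0$. For every admissible $W$ and each pair $(a,b)$, let $P=\abs A^2+\abs B^2$. Then $\abs{A-B}^2\ge(1-\cos\theta)P$, and so
\[
\dw e^{\nu(\ell+L)}=e^{\nu(\ell+L)}\big(\nu^2\abs{A-B}^2+\nu(\abs B^2-\abs A^2)\big)\ge\nu P\ge P=-\dw\log(ab).
\]
Thus it is enough to achieve $\dw(a_jb_jH)<0$ for $j=1,2$.

We fix a point of $\U$ and take $\rho,\sigma$ from Lemma \ref{lH}(iii) at $(\ell_1,z)$. We put $r=\rho e^{\ell_1}$ and use (\ref{grad}) to choose $\zeta_1,\zeta_2$ so that
\[
\nw\ell_1=1,\qquad\nw\ell_2=1+\delta(z\phi'+i\sigma\phi).
\]
Since $\ell_2=\ell_1+\delta z\phi(\ell_1)$, this means that $\nw z=i\sigma$. In particular $\Re(\nw\ell_1\overline{\nw z})=0$, so no mixed derivatives appear below. We evaluate $h,d,\gamma$ at $\rho$. All constants in $O(\cdot)$ will be independent of $\delta$ and of the point.

We compute $\dw\ell_2$ in two ways. By (\ref{lap}),
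\[
\dw\ell_2=h(\rho e^{-\delta z\phi})\abs{\nw\ell_2}^2=h+\delta z(2h\phi'-d\phi)+O(\delta^2).
\]
By the product rule and $\dw\ell_1=h$,
\[
\dw\ell_2=h+\delta z(\phi''+h\phi')+\delta\phi\,\dw z.
\]
It follows that $\phi\,\dw z=-z\MM_\rho\phi+O(\delta)$. Consequently $\nw H=H_\ell+i\sigma H_z$ and
\[
\dw H=H_{\ell\ell}+hH_\ell+\sigma^2H_{zz}+\frac{H_z}\phi\big(-z\MM_\rho\phi+O(\delta)\big).
\]
By (\ref{grad}), the numbers $A,B$ for the second pair differ from those for the first pair by $O(\delta)$. Hence (\ref{ab}) holds exactly for $j=1$, and up to $O(\delta)$ for $j=2$. For both $j$ we arrive at
\begin{align*}
\frac{\dw(a_jb_jH)}{a_jb_j}&=(d+\gamma^2)H+2(-hH_\ell+\gamma\sigma H_z)+\dw H+O(\delta)\big(H+\abs{\nw H}\big)\\
&=J+O(\delta)\big(H+\abs{H_\ell}+\abs{H_z}/\phi\big)\\
&\le(-c+C\delta)\big(\phi^{-3/2}+w^{-n-1}\big),
\end{align*}
where we used Lemma \ref{lH}(ii) and (iii). This is negative for small $\delta$.
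\end{proof}

We can now prove the main result. Recall that $\omega\in\dd$ is the positive eigenfunction from Proposition \ref{eigen}.

\begin{theorem}\label{limit}
Let $\al\in(0,1)$, $T>0$ and $M/m\ge K_\al^{7/3}$. There exists a measurable function $p:Q\to\{m,M\}$ such that problem (\ref{main}) with $u_0=\omega$ has two distinct weak solutions $u^1,u^2$.

Moreover, for $j=1,2$ there are diffusivities $p^j_n\in C^\infty(\overline Q)$, $m<p_n^j<M$, and classical solutions $u_n^j$ to (\ref{main}) with diffusivity $p_n^j$ and $u_0=\omega$, such that
\[
p_n^j\to p\ \textrm{ a.e.},\qquad u_n^j\to u^j\ \textrm{ in }C(\overline Q),\qquad\da u_n^j\to\da u^j\ \textrm{ in }L^2(Q).
\]
\end{theorem}

\begin{proof}
By linearity we may work with $u_0=-\omega$. Let $\bar u$ be as in Proposition \ref{eigen}, $\bar b=\da\bar u$ and $\bar Y=(\bar b,\bar b,\bar b,\bar b)$. Let $\U$ and $V$ be as in Lemma \ref{lV}. Since $cx\le\bar b\le Cx$, the field $\bar Y$ maps $\Qb$ into $\U$ and $V(\bar Y)$ is integrable. Thus we are in the setting of Section 3, in case (I).

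Let $\chi\in C_c^\infty(Q)$, $\chi\not\equiv0$, and $\psi_0=(0,\ve\chi)$. The difference $Y_{\psi_0}-\bar Y$ is $O(\ve)$ and is supported in a fixed compact subset of $\Qb$. Hence $\psi_0\in\X_0$ for small $\ve>0$. We take $\psi$ from Lemma \ref{baire} so close to $\psi_0$ that $\psi^1_x\not\equiv\psi^2_x$, and we put
\[
u^j=\bar u+\psi^j_x,\qquad(a_1,b_1,a_2,b_2)=Y_\psi.
\]
By Lemmas \ref{baire} and \ref{lV}, almost everywhere we have $b_1,b_2>0$ and
\[
p:=\frac{a_1}{b_1}=\frac{a_2}{b_2}\in\{m,M\}.
\]
By Remark \ref{pass}, $u^1$ and $u^2$ are distinct weak solutions to (\ref{main}) with this $p$.

Next, let $\psi_n\in\X_0$ tend to $\psi$. By Lemma \ref{baire}(i), $Y_{\psi_n}\to Y_\psi$ in $L^2(Q)$, and we may assume that the convergence holds a.e. We define
\[
u_n^j=\bar u+\partial_x\psi_n^j,\qquad p_n^j=\frac{\bar b+\partial_t\psi_n^j}{\bar b+\LL\psi_n^j}.
\]
The function $p_n^j$ equals $1$ near $x=0$, near $t=0$ and near $t=T$. Elsewhere it is a quotient of smooth positive functions, and $m<p_n^j<M$ because $Y_{\psi_n}(\Qb)\subseteq\U$. We have $u_n^j\in C^1([0,T];\dd)$ and
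\[
\partial_tu_n^j=\poch\big(\bar b+\partial_t\psi_n^j\big)=\poch\big(p_n^j\da u_n^j\big),
\]
so $u_n^j$ is a classical solution. The convergence of $u_n^j$ and $\da u_n^j$ follows from that of $\psi_n$ and $Y_{\psi_n}$. Finally, $p_n^j\to p$ a.e., since $b_j>0$ a.e.
\end{proof}

\begin{rem}
Every convex combination of $u^1$ and $u^2$ is also a limit of classical solutions. Indeed, the same combination of $u_n^1$ and $u_n^2$ solves (\ref{main}) with a smooth diffusivity lying between $p_n^1$ and $p_n^2$. The phenomenon is not caused by the boundary conditions. In case (P) the same proof with $\bar Y=(1,1,1,1)$ gives the conclusion of Theorem \ref{limit} for (\ref{per}) with $u_0=0$ and $F=p(x,t)(b+1)$, a flux with a gravity term.
\end{rem}

\section{Blow-up of classical solutions}

We turn to a priori bounds for $u$ itself. The counterexample will be self-similar near the singular point. We write $\jy=(1+y^2)^{1/2}$, and $f\asymp g$ means that $cg\le f\le Cg$.

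\begin{lem}\label{profile}
For every $\mu\in(\al,1)$ there exists $U\in C^\infty(\R)$ such that $\abs{U^{(j)}}\le C_j\jy^{\mu-j}$ for all $j\ge0$ and
\[
yU'-\mu U\asymp\jy^{\mu-s},\qquad\LL U\asymp\jy^{\mu-s}.
\]
Moreover, $yU'-\mu U=\abs y^{\mu-s}$ for large $\abs y$.
\end{lem}

\begin{proof}
We will add two functions, one of which makes $\LL U$ positive far to the right and the other on the rest of the line. Let $y_0=\frac\mu{\mu-\al}$ and
\[
U_0(y)=\max_{\sigma\ge1}\ \sigma^{\mu-\al}(y-\sigma)_+^\al=\left\{\begin{array}{ll}(y-1)_+^\al&\textrm{ for }y\le y_0,\\ c_*y^\mu&\textrm{ for }y\ge y_0,\end{array}\right.
\]
where $c_*>0$. For $y\ge y_0$ the maximum is attained at $\sigma=y/y_0$. The function $U_0$ is locally $C^{1,1}$ on $(1,\infty)$, and $y^{-\mu}U_0(y)$ is nondecreasing for $y>0$.

We claim that $\LL U_0=\frac{d^2}{dy^2}I^{1-\al}U_0\ge0$ as a distribution. Note that $\LL(\cdot-\sigma)_+^\al=\Gamma(s)\delta_\sigma$, where $\delta_\sigma$ is the Dirac mass. This proves the claim on $(-\infty,y_0)$. On $(1,\infty)$ the distribution $\LL U_0$ is a continuous function given by (\ref{L}). At every $y>1$ the function $U_0$ is touched from below by a multiple of $(\cdot-\sigma)^\al_+$ with $\sigma<y$, which lies below $U_0$ on the whole line. Hence (\ref{L}) gives $\LL U_0(y)\ge0$.

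We take $\eta\in C_c^\infty(1,2)$ with $\eta\ge0$ and $\int\eta=1$, and we put
\[
U_1(y)=\int_1^2\eta(\sigma)\,\sigma^\mu\,U_0(y/\sigma)\,d\sigma.
\]
This function is smooth, vanishes for $y\le1$ and equals $c_*y^\mu$ for $y\ge2y_0$. It satisfies $\LL U_1\ge0$, and $yU_1'-\mu U_1$ is nonnegative with compact support. As $U_1-c_*y_+^\mu$ is bounded and has compact support,
\[
\LL U_1(y)=c_*\frac{\Gamma(1+\mu)}{\Gamma(\mu-\al)}\,y^{\mu-s}+O(y^{-1-s})\quad\textrm{ as }y\to\infty.
\]
Since $\mu>\al$, there is $y_1\ge1$ such that $\LL U_1\ge c\jy^{\mu-s}$ for $y\ge y_1$.

Next, we choose a smooth positive function $f$ with $f''>0$ on $(-\infty,y_1]$ and $f(y)=\abs y^{\mu-s}$ for large $\abs y$. The function
\[
U_2(y)=-\frac{f(0)}\mu+\int_0^1\frac{f(\sigma y)-f(0)}{\sigma^{1+\mu}}\,d\sigma
\]
is smooth and solves $yU_2'-\mu U_2=f$. Hence for large $\pm y$ it has the form $C_\pm\abs y^\mu-\frac1s\abs y^{\mu-s}$ with $C_\pm\in\R$, which gives the required bounds for its derivatives. Splitting the integral in (\ref{L}) at $\jy/2$, we obtain $\abs{\LL U_2}\le C\jy^{\mu-s}$. For $y\le y_1$ we have
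\[
U_2''(y)=\int_0^1\sigma^{1-\mu}f''(\sigma y)\,d\sigma\ge c\int_0^{1/\jy}\sigma^{1-\mu}\,d\sigma\ge c\jy^{\mu-2}.
\]
Integrating by parts twice in (\ref{L}), we get for such $y$
\[
\LL U_2(y)=\frac1{\Gamma(1-\al)}\int_0^\infty U_2''(y-\sigma)\,\sigma^{-\al}\,d\sigma\ge c\jy^{\mu-s}.
\]
Therefore $U=U_2+\Lambda U_1$ has all the required properties if $\Lambda$ is large.
\end{proof}

\begin{theorem}\label{blow}
Let $\al\in(0,1)$ and let $F=p(x,t)b$ in (\ref{per}).
\begin{enumerate}
\item[(a)] Let $1\le q<\frac1{1-\al}$ and $p>0$. Every classical solution to (\ref{per}) on $[0,T)$ satisfies
\[
\norm{u(\cdot,t)}_{L^q(\T)}\le\norm{u_0}_{L^1(\T)}+C(\al,q)\norm{\da u_0}_{L^1(\T)}.
\]
\item[(b)] Let $q>\frac1{1-\al}$. For each of the problems (\ref{main}) and (\ref{per}) there exist a diffusivity $p$, smooth for $t<T$ and bounded between two positive constants, and a classical solution on $[0,T)$ such that $\norm{u(\cdot,t)}_{L^q(0,1)}\to\infty$ as $t\to T$.
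\end{enumerate}
\end{theorem}

\begin{proof}
(a) The functions $b=\da u$ and $a=pb$ have the same sign and satisfy $b_t=\LL a$. For smooth convex $G$, formula (\ref{L}) gives $G'(a)\LL a\le\LL G(a)$, and so $\int_\T G'(a)\LL a\,dx\le0$. Taking $G(a)=\sqrt{\ve^2+a^2}$ and letting $\ve\to0$, we obtain for a.e. $t$
\[
\frac d{dt}\int_\T\abs b\,dx=\int_\T\sgn(a)\,\LL a\,dx\le0.
\]
The mean of $u$ is constant in time. Thus the claim follows from Proposition \ref{weyl}.

(b) We may assume that $q<\infty$. We fix $\mu\in(\al,1-\frac1q)$, take $U$ from Lemma \ref{profile} and define
\[
v(x,t)=\tau^\mu U(y),\qquad\tau=(T-t)^{1/s},\qquad y=\frac{x-\frac12}\tau.
\]
Then $v_t=\frac1s\tau^{\mu-s}(yU'-\mu U)$ and $\LL v=\tau^{\mu-s}\LL U$. Hence
\[
v_t\asymp\LL v\asymp G:=\big(\abs{x-\tfrac12}+\tau\big)^{\mu-s},\qquad\abs{\partial_x^jv}\le C_j\big(\abs{x-\tfrac12}+\tau\big)^{\mu-j}.
\]
Let $O$ be a small neighbourhood of the point $(\frac12,T)$. Let $\chi$ be smooth and supported in $O$, with $0\le\chi\le1$ and $\chi=1$ near this point. We put $\psi=\chi v$ and extend it by zero in case (I) and periodically in case (P). Then
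\begin{equation}\label{loc}
\psi_t=\chi v_t+O(1),\qquad\LL\psi=\chi\LL v+O(1)\quad\textrm{ in }Q.
\end{equation}
To see the second relation, note that $\psi-v$ vanishes near $(\frac12,T)$ and grows at most like $\abs x^\mu$. Hence $\LL(\psi-v)$ is bounded near this point, by (\ref{L}). Away from it, $\LL\psi$ and $\LL v$ are both bounded. Moreover, for $t$ close to $T$,
\begin{equation}\label{inf}
\norm{\psi_x(\cdot,t)}_{L^q}^q\ge c\,\tau^{1-(1-\mu)q}\to\infty.
\end{equation}

In case (I) we take $\bar u$ from Proposition \ref{eigen} and $\bar b=\da\bar u$, and we put
\[
u=\bar u+\ve\psi_x,\qquad a=\bar b+\ve\psi_t,\qquad b=\bar b+\ve\LL\psi.
\]
Then $u_t=a_x$ and $b=\da u$. For $x\le\frac14$ we have $a=b$. For $x\ge\frac14$ we have $\bar b\ge c$, so (\ref{loc}) gives $a\asymp b\asymp1+\chi G$ if $\ve$ is small. Thus $p=a/b$ has the required properties, and $u$ blows up by (\ref{inf}).

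In case (P) the function $\da u$ must change sign, so we make one correction. Let $\bar u$ be the real part of a complex multiple of $e^{2\pi ix+(2\pi i)^st}$, chosen so that $\bar b=\da\bar u$ is positive at $(\frac12,T)$. We take $O$ so small that $\bar b\ge c$ in $O$. Let $\tilde\psi$ be the periodic solution to
\[
\tilde\psi_t-\LL\tilde\psi=-(1-\chi)(\psi_t-\LL\psi),\qquad\tilde\psi(\cdot,0)=0.
\]
The right-hand side is smooth for $t<T$ and vanishes near $(\frac12,T)$. By Lemma \ref{profile} and (\ref{L}), all its $x$-derivatives are bounded. Expanding in a Fourier series, we see that $\tilde\psi$ is smooth for $t<T$ and that $\tilde\psi_x$, $\tilde\psi_t$ and $\LL\tilde\psi$ are bounded. We define $u,a,b$ as before, with $\psi+\tilde\psi$ in place of $\psi$. Now $a-b=\ve\chi(\psi_t-\LL\psi)$ vanishes outside the support of $\chi$, while in $O$ we have $a\asymp b\asymp1+\chi G$ for small $\ve$. It remains to set $p=a/b$ in $O$ and $p=1$ elsewhere, and to use (\ref{inf}).
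\end{proof}

\begin{rem}
The positive results, namely Theorem \ref{sharp}(a),(b) and Theorem \ref{blow}(a), are proved for the periodic problem only. We do not know whether limits of classical solutions are unique when $K_\al<M/m<K_\al^{7/3}$, and we do not claim that the exponent $\frac73$ is optimal. The endpoint $q=\frac1{1-\al}$ in Theorem \ref{blow} is not treated.
\end{rem}

\section{Appendix}

Here we state three classical facts used above.

\begin{prop}\label{ML}{\rm\cite[Theorem 1.4]{Po}}
Let $s\in(1,2)$ and let $E_s(z)=\sum_{k\ge0}z^k/\Gamma(1+sk)$ be the Mittag-Leffler function. Then
\[
E_s(-z)=\frac1{\Gamma(1-s)\,z}+O(z^{-2})\quad\textrm{ as }z\to+\infty,
\]
where $\Gamma(1-s)<0$.
\end{prop}

\begin{prop}\label{weyl}{\rm\cite[\S19]{SKM}}
Let $\al\in(0,1)$. The series $\sum_{\xi\in2\pi\mathbb Z\setminus\{0\}}(i\xi)^{-\al}e^{i\xi x}$ is the Fourier series of a function which differs on $(0,1)$ from $x^{\al-1}/\Gamma(\al)$ by a bounded function. Consequently, for $1\le q<\frac1{1-\al}$ and smooth periodic $u$,
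\[
\Big\Vert u-\int_\T u\,dx\Big\Vert_{L^q(\T)}\le C(\al,q)\norm{\da u}_{L^1(\T)}.
\]
\end{prop}

\begin{prop}\label{lsc}{\rm(Baire)}
A real-valued lower semicontinuous function on a complete metric space is continuous at every point of a dense $G_\delta$ set.
\end{prop}

\end{document}
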